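\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\chr}{char}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\kbar}{\overline{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mt}{\widetilde{\mathfrak{m}}}
\newcommand{\Mt}{\widetilde{M}}
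\newcommand{\OO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\BBname}{Bia{\l}ynicki-Birula}

\begin{document}

\title{Bia{\l}ynicki-Birula decomposition for algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the existence theorem of Jelisiejew and Sienkiewicz from Noetherian schemes to quasi-separated algebraic stacks with arbitrary stabilizers, under explicit conditions on the monoid. These conditions are necessary in positive characteristic, and for normal monoids in characteristic zero. We also show that the limit map of a smooth variety can fail to be flat whenever the unit group is not linearly reductive.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a geometrically integral affine algebraic monoid $M$ over $k$ with a zero. Its unit group $G$ is smooth, connected and dense. An action of $G$ on an algebraic stack $X$ amounts to a morphism $[X/G]\to BG$ with fibre $X$. The \emph{\BBname{} decomposition} of $X$ and the stack of fixed points are given by the groupoids
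\[
X^+(S)=\{G\text{-equivariant }M\times S\to X\},\qquad
X^G(S)=\{G\text{-equivariant }S\to X\},
\]
where $G$ acts on $M$ from the left and on $S$ trivially. Restriction to $0\times S$ defines the \emph{limit map} $\pi_X\colon X^+\to X^G$. We call $\pi_X$ \emph{algebraic} if its base change to every scheme is an algebraic stack.

For $M=\Aone$ this is Drinfeld's functorial form \cite{Dr} of the classical decomposition \cite{BB}. Linearly reductive groups are treated in \cite{JS19}. Call a cocharacter $\lambda$ of $G_{\kbar}$ \emph{contracting} if $\lim_{t\to0}\lambda(t)=0$ in $M_{\kbar}$. The monoid is \emph{Kempf} if it has a central contracting cocharacter. Jelisiejew and Sienkiewicz \cite[Theorem~1.1]{JS21} proved that $\pi_X$ is affine of finite type when $M$ is Kempf and $X$ is a Noetherian scheme.

For stacks, the known results come from the theory of mapping stacks \cite{AHR,HLP}. It shows that $X^+$ and $X^G$ are algebraic when $G$ is linearly reductive and $X$ is quasi-separated and locally of finite type with affine stabilizers. The case $M=\Aone$, including quasi-compactness of the limit map, is developed in \cite{HL}. The completeness results on which this approach rests are extended in \cite{HLP,AHL} to certain quotients by reductive groups and by groups with a positively graded unipotent radical. An approach through algebraicity of $X^G$ cannot reach all Kempf monoids. For example, let $M$ be the multiplicative monoid of the dual numbers in characteristic zero, and let $G=\Gm\times\Ga$ act trivially on $X=B\Gm$. Then $X^G=\mathbb{Z}\times\widehat{\mathbb{G}}_a\times B\Gm$ is not algebraic.

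In this article we study the morphism $\pi_X$ directly. For a cocharacter $\lambda$, let $P(\lambda)$ be the subgroup of those $g$ for which $\lim_{t\to 0}\lambda(t)g\lambda(t)^{-1}$ exists. We say that $M$ is \emph{weakly Kempf} if $G_{\kbar}$ is generated by the groups $P(\lambda)$, where $\lambda$ runs over the contracting cocharacters of one fixed maximal torus. The choice of the torus does not matter. Kempf monoids are weakly Kempf, because $P(\lambda)=G_{\kbar}$ for central $\lambda$.

\begin{theorem}\label{thm:main}
Let $X$ be a quasi-separated algebraic stack over $k$ with an action of $G$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $M$ is weakly Kempf or that $\chr k=0$. If $X$ is Deligne--Mumford, then $\pi_X$ is affine.
\item Suppose that $M$ is weakly Kempf. If $\chr k>0$, suppose also that $\Hom(G_{\kbar},\Ga)=0$. Then $\pi_X$ is algebraic. More precisely, for every morphism $S\to X^G$ from a scheme we have, \'etale locally on $S$,
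\[
X^+\times_{X^G}S\simeq[Y/U]
\]
with $Y$ affine over $S$ and $U$ a split unipotent algebraic group over $k$.
\end{enumerate}
In both cases, $\pi_X$ is of finite type if $X$ is locally Noetherian.
\end{theorem}

Part (a) contains \cite[Theorem~1.1]{JS21}. Part (b) applies to all reductive monoids, since they are Kempf, and to all Kempf monoids in characteristic zero. It makes no assumption on the stabilizers of $X$, and its diagonal need not be separated. The conditions on $M$ are sharp in the following sense.

\begin{theorem}\label{thm:converse}
Let $k$ be algebraically closed.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $M$ violates the hypothesis of Theorem~\ref{thm:main}\textup{(a)}, then $\pi_X$ is not algebraic for some Deligne--Mumford $G$-stack $X$ of finite presentation.
\item Suppose that $\chr k>0$ or that $M$ is normal. If $M$ violates the hypotheses of Theorem~\ref{thm:main}\textup{(b)}, then $\pi_X$ is not algebraic for some algebraic $G$-stack $X$ of finite presentation.
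\end{enumerate}
\end{theorem}

In particular, in positive characteristic the Kempf condition is neither necessary nor sufficient for algebraic stacks (Example~\ref{ex:monoids}). One case remains open: we do not decide whether (b) holds for non-normal monoids in characteristic zero.

Like \cite{Dr,JS19,JS21}, we first represent a formal version of $X^+$ and then compare it with $X^+$. Three difficulties arise.
\begin{itemize}
\item Equivariance is now an additional structure. We present the stack of non-equivariant jets as a unipotent quotient and bound the equivariant structures using $H^1(G,-)$.
\item No single cocharacter need be compatible with all of $G$. We show that the elements of $G$ for which formal equivariance algebraizes form a subgroup containing each $P(\lambda)$. Gradings of unipotent groups are used for a similar purpose in \cite{HLP,AHL}. Generation by subgroups and the condition $\Hom(G,\Ga)=0$ appear in Cotner's work on Hom schemes \cite{Co}.
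\item Tannaka duality, which gives the comparison in \cite{JS21}, fails for non-affine stabilizers \cite{HR}. In the appendix we prove that $\Gm$-equivariant formal maps algebraize all the same.
\end{itemize}

Finally, it is asked in \cite{JS21} whether $\pi_X$ is smooth for every smooth scheme $X$. This holds for linearly reductive $G$ by \cite[Theorem~1.5]{JS19}. We show that it fails for every other monoid; compare \cite{FN} for fixed loci.

\begin{proposition}\label{prop:notflat}
If $G$ is not linearly reductive, then it acts on an affine space $X$ in such a way that $\pi_X$ is not flat.
\end{proposition}

\section{Monoids and their cohomology}

Let $\mm\subset k[M]$ be the ideal of $0$. Throughout we put $M_n=V(\mm^{n+1})$ and $N_n=\mm^n/\mm^{n+1}$. The group acts on functions by $(gf)(m)=f(g^{-1}m)$. In this section $k$ is algebraically closed and $T\subset G$ is a maximal torus. Recall that $P(\lambda)$ is smooth and connected, and that its Lie algebra is the part of $\Lie G$ of nonnegative weight \cite[\S2.1]{CGP}.

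\subsection{Contracting cocharacters}

Choose a closed embedding of monoids $M\subset\End(V)$. After replacing $V$ by the kernel of the idempotent $0\in M$, we may assume that $0$ is the zero matrix. Then $\lambda$ is contracting exactly when all its weights on $V$ are positive.

\begin{lemma}\label{lem:contracting}
The torus $T$ has a contracting cocharacter $\lambda_0$ with $R_u(G)P(\lambda_0)=G$.
\end{lemma}

\begin{proof}
Let $B\supset T$ be a Borel subgroup. The set $G\overline B$ is closed because $G/B$ is proper. So it equals $M$, and $0\in\overline B$. Make $B$ upper triangular and $T$ diagonal. Projecting to the diagonal, we find $0\in\overline T$. Hence no nonempty sum of weights of $V$ vanishes, and some cocharacter is positive on all of them. The sum $\lambda_0$ of its Weyl conjugates is contracting and central in $G/R_u(G)$. Its centralizer therefore surjects onto $G/R_u(G)$.
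\end{proof}

A contracting $\lambda$ grades $k[M]$: a function has \emph{degree} $d$ if $f(\lambda(t)m)=t^df(m)$, that is, if it has weight $-d$. The degrees are nonnegative and $\mm=k[M]_{>0}$, so the graded pieces are finite dimensional. Multiplication by $\lambda$ on the right defines the \emph{right degree}. It has the same properties, and its graded pieces are $G$-stable. Both gradings extend to the normalization $\Mt$ of $M$, with degree zero part $k$. Thus $\Mt$ has a single point over $0$. We denote its ideal by $\mt$ and note that $\mt^T=0$.

\subsection{Weakly Kempf monoids}

\begin{example}\label{ex:monoids}
The monoid of matrices $\left(\begin{smallmatrix}t^2&u\\0&t\end{smallmatrix}\right)$ satisfies the hypotheses of Theorem~\ref{thm:main}(b). It is not Kempf, as $G$ has trivial centre. The monoid of matrices $\left(\begin{smallmatrix}t&u\\0&t^2\end{smallmatrix}\right)$ is not weakly Kempf. The matrices $\left(\begin{smallmatrix}s&u\\0&t^2\end{smallmatrix}\right)\oplus\left(\begin{smallmatrix}t&v\\0&s^2\end{smallmatrix}\right)$ form a weakly Kempf monoid with $P(\lambda)\ne G$ for every contracting $\lambda$. The dual numbers form a Kempf monoid with $\Hom(G,\Ga)\neq0$.
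\end{example}

The next lemma is insensitive to field extensions, so it holds over any field.

\begin{lemma}\label{lem:vanishing}
Let $W$ be a finite dimensional representation of $G$.
\begin{enumerate}
\item We have $H^0(G,W\otimes N_n)=0$ for $n\gg0$.
\item If $M$ is weakly Kempf, then $H^1(G,W\otimes N_n)=0$ for $n\gg0$.
\item If $\chr k=0$ or $\Hom(G_{\kbar},\Ga)=0$, then $H^1(G,W)$ is finite dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
A contracting cocharacter has weights at most $-n$ on $N_n$. This gives (1).

For (2), choose finitely many contracting cocharacters $\lambda_i$ of $T$ such that the $P(\lambda_i)$ generate $G$. For $n\gg0$ all their weights on $W\otimes N_n$ are negative. In an extension $0\to W\otimes N_n\to E\to k\to0$, the line $E^T$ is then the part of nonnegative $\lambda_i$-weight, for every $i$. This part is stable under $P(\lambda_i)$. Hence $E^T$ is $G$-stable and the extension splits.

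In characteristic zero a cocycle is determined by its derivative at $1$, which gives (3). If $\Hom(G,\Ga)=0$, then $G$ is generated by finitely many tori, because its quotient by the subgroup generated by all tori is unipotent. A cocycle is determined by its restrictions to these tori, and each restriction is a coboundary.
\end{proof}

\begin{lemma}\label{lem:nonvanishing}
If $M$ is not weakly Kempf, then $H^1(G,\mt)\neq0$.
\end{lemma}

\begin{proof}
Let $H\subsetneq G$ be generated by the $P(\lambda)$ for the contracting cocharacters $\lambda$ of $T$, and let $o\in G/H$ be the base point. By Lemma~\ref{lem:contracting} the variety $G/H$ is homogeneous under $R_u(G)$, so it is affine. Choose a subrepresentation $k\subset E\subset k[G/H]$ with $E/k$ simple. Every contracting cocharacter of $T$ has positive weights on the cotangent space $(\Lie G/\Lie H)^\vee$ at $o$. Since $E$ embeds into the completed local ring at $o$, it also has positive weights on $E/k$.

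We claim that the matrix coefficients of $E/k$ lie in $\mt$. Let $g\in G(k((t)))\cap M(k[[t]])$. By the Cartan decomposition, its image in $G/R_u(G)$ is $a\mu(t)b$, where $a,b$ are defined over $k[[t]]$ and $\mu$ is a cocharacter of $T$. As $g$ acts without poles on the composition factors of $V$, the weights of $\mu$ on $V$ are nonnegative. So $n\mu+\lambda_0$ is contracting for all $n\geq0$, and the weights of $\mu$ on $E/k$ are nonnegative. Since $R_u(G)$ acts trivially on $E/k$, the element $g$ acts on it without poles. Taking for $g$ arcs through general points of the boundary divisors of $\Mt$, we see that the matrix coefficients are regular on $\Mt$. They have positive degree, which proves the claim.

Take $e\in E\setminus k$ and define $f\in k[G]$ by $f(m)=(me)(o)$. This function is nonconstant and $T$-invariant. For $g\in G$, the function $(gf-f)(m)=(me)(go)-(me)(o)$ is a matrix coefficient of $E/k$. Thus $g\mapsto gf-f$ is a nonzero cocycle with values in $\mt$ that vanishes on $T$. It is not a coboundary, because $\mt^T=0$.
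\end{proof}

\section{Formal \BBname{} functors}

In this section $X$ is a $G$-stack of finite presentation over an arbitrary field $k$. We fix $S=\Spec R_0$ of finite type over $k$ and $x\in X^G(S)$. For an $R_0$-algebra $R$, let $J_n(R)$ be the groupoid of morphisms $\varphi\colon M_n\times\Spec R\to X$ together with an isomorphism $\varphi|_{0\times\Spec R}\simeq x_R$. Let $F_n(R)$ be the analogous groupoid of equivariant morphisms and equivariant isomorphisms. Thus $F_0=J_0=S$, and the formal version of $X^+\times_{X^G}S$ is $\lim F_n$.

\subsection{Jets}

\begin{lemma}\label{lem:jets}
\'Etale locally on $S$ we have $J_n\simeq[Y/U]$, with $Y$ affine of finite type over $S$ and $U$ split unipotent over $k$. If $X$ is Deligne--Mumford, we can take $U=1$.
\end{lemma}

\begin{proof}
Choose a smooth affine atlas $Q\to X$, \'etale if $X$ is Deligne--Mumford. Working \'etale locally, we assume that $Q\times_XS\to S$ has a section $\tilde x$, with formal coordinates $w_1,\dots,w_r$ along it. Put
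\[
\Lambda=k[M][w_1,\dots,w_r]/(\mm,w_1,\dots,w_r)^{n+1}.
\]
Let $U$ be the group of $k[M]$-algebra automorphisms of $\Lambda$ which are trivial modulo $\mm$. The powers of $\mm$ give a filtration of $U$ whose quotients are vector groups. If $r=0$, then $U=1$.

For $\varphi\in J_n(R)$, the algebraic space $\varphi^*Q$ is smooth over $M_n\times\Spec R$. Let $\OO_\varphi$ be the ring of the $n$-th infinitesimal neighbourhood of the unramified morphism $\tilde x\colon\Spec R\to\varphi^*Q$. The $w_i$ are elements of $\OO_\varphi/\mm\OO_\varphi$. By smoothness, any lifts of them define an isomorphism $\Lambda\otimes R\to\OO_\varphi$. So the choices of lifts form a $U$-torsor $Y\to J_n$.

Let $\widetilde J_n$ be the affine $S$-scheme of finite type parameterizing morphisms $M_n\to Q$ that restrict to $\tilde x$ at $0$. Setting the lifted coordinates equal to zero gives a morphism $Y\to\widetilde J_n$ over $J_n$. Hence $Y$ is a retract of $Y\times_{J_n}\widetilde J_n$, which is a $U$-torsor over $\widetilde J_n$. A retract of an affine scheme is a closed subscheme of it, so $Y$ is affine of finite type.
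\end{proof}

\subsection{Stabilization}\label{ssec:stabilization}

We use the cotangent complex in the following standard form; see \cite{Ol} and \cite[\S1.4]{TV}. Let $\mathcal V\subset\mathcal V'$ be a square-zero thickening with ideal $J$ over a base $\cB$, and let $y\colon\mathcal V\to\cY$ be a morphism of algebraic stacks over $\cB$. Then the groupoid of extensions of $y$ to $\mathcal V'$ is the space of null-homotopies of a canonical map $y^*L_{\cY/\cB}\to J[1]$. This description is functorial in the thickening.

\begin{proposition}\label{prop:formal}
Under the hypotheses of Theorem~\ref{thm:main}\textup{(a)} or \textup{(b)}, the morphism $F_n\to J_n$ is affine of finite type for all $n$, and $F_n\to F_{n-1}$ is an isomorphism for $n\gg0$.
\end{proposition}

\begin{proof}
Let $L=\tau_{\geq-1}x^*L_{[X/G]/BG}$, a complex on $BG\times S$ with coherent cohomology. Every coherent sheaf on $BG\times S$ is a quotient of $V\otimes R_0$ for a finite dimensional representation $V$. So we may represent $L$ by a complex with terms $V^i\otimes R_0$ for $i\leq1$. In case (a) we take $V^1=0$.

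For every representation $N$ of $G$ there is a complex $K(N)$ of free $R_0$-modules such that
\[
K(N)^j=\bigoplus_{i\leq1}\Ext_G^{j+i}(V^i,N)\otimes R_0,\qquad
\operatorname{RHom}(L,N\otimes R)\simeq K(N)\otimes_{R_0}R,
\]
naturally in $R$. Indeed, the derived Hom is computed by the double complex of Hochschild cochains $C^\bullet(G,\Hom_k(V^i,N))\otimes R$. Its columns are defined over $k$. Contract each column onto its cohomology and apply the homological perturbation lemma. The sums that occur are finite, because the contraction lowers the Hochschild degree.

An $R$-point of $F_{n-1}$ gives a map $L\to N_n\otimes R[1]$, whose null-homotopies are its lifts to $F_n$. The lifts to $J_n$ of its image in $J_{n-1}$ are the null-homotopies of the composite with $N_n\otimes R[1]\to N_n\otimes k[G]\otimes R[1]$. Put $\overline N=N_n\otimes(k[G]/k)$. It follows that an $R$-point of $F_{n-1}\times_{J_{n-1}}J_n$ gives a map $L\to\overline N\otimes R$, whose null-homotopies are its lifts to $F_n$. Represent this map by a cocycle $\omega\in K(\overline N)^0\otimes_{R_0}R$. Since $K(\overline N)$ starts in degree $-1$, the lifts over an $R$-algebra $R'$ form the set
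\[
\{h\in\Hom_G(V^1,\overline N)\otimes R'\mid dh=\omega\}.
\]
There is an exact sequence $\Hom_k(V^1,N_n)\to\Hom_G(V^1,\overline N)\to\Ext^1_G(V^1,N_n)$. Its middle term is zero in case (a), and finite dimensional in case (b) by Lemma~\ref{lem:vanishing}(3). So $F_n\to F_{n-1}\times_{J_{n-1}}J_n$ is affine of finite type, and the first claim follows by induction. By Lemma~\ref{lem:jets}, each $F_n$ is then a Noetherian algebraic stack.

For $n\gg0$ we have $K(N_n)^{-1}=K(N_n)^0=0$. This uses part (1) of Lemma~\ref{lem:vanishing} in case (a), and parts (1) and (2) in case (b). The fibre of $F_n\to F_{n-1}$ over an $R$-point is then the zero scheme of an element of the free module $K(N_n)^1\otimes_{R_0}R$. Thus the $F_n$ eventually form a descending chain of closed substacks of a Noetherian stack, and the chain stabilizes.
\end{proof}

\section{Algebraization and counterexamples}

For stacks $\cW$ and $\mathcal V$ over a common base, we write $\cW(\mathcal V)$ for the groupoid of morphisms $\mathcal V\to\cW$ over that base. In this section we use Theorem~\ref{thm:graded} from the appendix.

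\subsection{$G$-equivariant algebraization}

\begin{proposition}\label{prop:algebraization}
Let $S$ be affine of finite type over $k$, and put $Z=M\times S$ and $Z_n=M_n\times S$. Let $\cW\to[Z/G]$ be a morphism of algebraic stacks of finite presentation. Suppose that $M$ is weakly Kempf, or that $\chr k=0$ and this morphism is Deligne--Mumford. Then
\[
\cW([Z/G])\to\lim\cW([Z_n/G])
\]
is an equivalence.
\end{proposition}

\begin{proof}
By \'etale descent we may assume that $G$ has a split maximal torus $T$. Fix a contracting cocharacter $\lambda_0$ of $T$, and let $\Gm$ act on $Z$ through it.

\emph{Step 1: rigidity.} Let $\varphi\in\cW(Z)$ come from $[Z/\Gm]$. We claim that an automorphism $a$ of $\varphi$ over $Z$ which is trivial on all $Z_n$ is trivial. We do not assume that $a$ is equivariant. The locus $\{a=1\}\to Z$ is a monomorphism of finite type, so it suffices to show that it contains every $z\in Z(R)$ with $R$ finite and local over $k$. Pull back along $\Aone_R\to Z$, $t\mapsto\lambda_0(t)z$. The locus contains all infinitesimal neighbourhoods of the origin. So it is \'etale there, and contains a schematically dense open subscheme of $\mathbb G_{m,R}$. Over $\mathbb G_{m,R}$ the group $\Aut(\varphi)$ is pulled back from the Artinian ring $R$, hence is separated. Therefore $a=1$ on $\mathbb G_{m,R}$, and in particular at $t=1$.

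The claim also applies with $S$ replaced by $S'\times S$, for any $S'$ of finite type. It implies full faithfulness: a formal isomorphism algebraizes uniquely over $[Z/\Gm]$ by Theorem~\ref{thm:graded}, and its $G$-equivariance is an identity over $G\times Z$ that holds formally.

\emph{Step 2: a subgroup.} An object of $\lim\cW([Z_n/G])$ consists of $\hat\varphi\in\lim\cW(Z_n)$ and a cocycle of formal isomorphisms $\hat c_g\colon\hat\varphi\to g^*\hat\varphi$. By Theorem~\ref{thm:graded}, $\hat\varphi$ comes from a $\lambda_0$-equivariant $\varphi\in\cW(Z)$. For $S'$ of finite type over $k$, let $G'(S')$ be the set of $g\in G(S')$ for which $\hat c_g$ comes from an isomorphism $c_g\colon\varphi\to g^*\varphi$ over $S'\times Z$. By Step 1, $c_g$ is unique. So $G'$ is an fppf sheaf of subgroups of $G$, and the $c_g$ form a cocycle. It remains to prove $G'=G$.

Suppose that a contracting $\lambda$ factors through $G'$, so that $\varphi$ is $\lambda$-equivariant. Let $\Gm$ act on $P(\lambda)\times Z$ by $t(g,z)=(\lambda(t)g\lambda(t)^{-1},\lambda(t)z)$. The corresponding grading is nonnegative, and $\mm$ lies in positive degrees. The projection and the action map to $Z$ are both equivariant, and $\hat c$ is an equivariant formal isomorphism between the two pullbacks of $\varphi$. By Theorem~\ref{thm:graded} it algebraizes, so $P(\lambda)\subset G'$.

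For $\lambda=\lambda_0$ this gives $T\subset G'$. Hence $P(\lambda)\subset G'$ for all contracting cocharacters of $T$. If $M$ is weakly Kempf, some product of these groups dominates $G$. By generic flatness $G'$ contains a dense open subset of $G$, and so $G'=G$.

\emph{Step 3: the Deligne--Mumford case in characteristic zero.} The groupoid $E=Z\times_{\cW}Z$ of isomorphisms $\varphi\to g^*\varphi$ is now unramified over $G\times Z$. Let $E^\circ$ be its \'etale locus. An unramified morphism is \'etale along a formal section, and also along the image of a space that is flat over the base. So $E^\circ$ contains the image of $\hat c$ and is closed under composition. It is also stable under inversion and under composition with the $c_t$, $t\in T$. The points of $Z$ whose identity arrow lies in $E^\circ$ form a $T$-stable open neighbourhood of $Z_0$, which must be $Z$. Thus $[Z/E^\circ]$ is \'etale over $[Z/G]$, and its geometric fibres are disjoint unions of classifying stacks of finite groups.

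It follows that the \'etale morphism $T\backslash E^\circ\to(T\backslash G)\times Z$ is a finite covering over each geometric point of $Z$. These coverings are trivial: $T\backslash G$ is an affine space bundle over a flag variety, so it is simply connected. The components of the fibres over $Z$ that contain the identity form an open subspace \cite[6.8]{LMB}, and it maps isomorphically onto $(T\backslash G)\times Z$. We obtain a section of $E^\circ\to G\times Z$. It agrees with $\hat c$ on the fibres over $Z_0$, hence on all $G\times Z_n$ by \'etaleness. So $G'=G$.
\end{proof}

\subsection{Main proofs}

For $x\in X^G(S)$ we write $F=X^+\times_{X^G}S$. If $X$ is of finite presentation, then $X^+$ and $X^G$ commute with filtered colimits of rings.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $S$ is affine. Suppose first that $X$ is of finite presentation. Then we may take $S$ of finite type. By Propositions~\ref{prop:algebraization} and~\ref{prop:formal}, for $n\gg0$ the morphism $F\to F_n$ is an equivalence on affine schemes of finite type, hence on all schemes. The theorem now follows from Proposition~\ref{prop:formal} and Lemma~\ref{lem:jets}.

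In general put $\cY=[X/G]$. For any scheme $S'$, the only $G$-stable open neighbourhood of $0\times S'$ in $M\times S'$ is $M\times S'$. So we may replace $\cY$ by a quasi-compact open neighbourhood of the image of $x$. By Rydh's approximation theorem \cite[Corollary~C]{Ry23}, we have $\cY=\lim\cY_\alpha$, where $\cY_\alpha=[X_\alpha/G]$ is of finite presentation over $BG$ and the transition maps are affine. If $X$ is Deligne--Mumford, then so is $X_\alpha$ for large $\alpha$ \cite[Theorem~C]{Ry15}. Let $F_\alpha$ be the analogue of $F$ for $X_\alpha$. It suffices to show that $F\to F_\alpha$ is affine, and that it is a closed immersion for large $\alpha$ when $X$ is Noetherian. For this we may extend $k$ and fix a contracting cocharacter.

Pull back $X\to X_\alpha$ along an $R$-point of $F_\alpha$. We get a $G$-equivariant, hence graded, algebra $D$ over $k[M]\otimes R$, and $x$ gives a map $\sigma_0\colon D\to R$. The $R'$-points of the fibre of $F\to F_\alpha$ are the equivariant algebra maps $\sigma\colon D\to k[M]\otimes R'$ that reduce to $\sigma_0$. For $f\in D_d$, the element $\sigma(f)$ lies in the finite free module $k[M]_d\otimes R'$. All conditions on $\sigma$ are polynomial equations in the coordinates of these elements. So the fibre is affine.

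Let $X$ be Noetherian. The pullbacks to $\cY$ of the inertia stacks of the $\cY_\alpha$ form a filtered system of closed immersions of Noetherian stacks, whose limit is the inertia of $\cY$. Hence $\cY\to\cY_\alpha$ preserves inertia for large $\alpha$. This property is stable under base change, so $G$ acts trivially on $D/\mm D$. Therefore every $f\in D_d$ with $d>0$ is a combination of elements of smaller degree with coefficients in $\mm$. In degree zero $\sigma$ equals $\sigma_0$, and in negative degrees it vanishes. By induction on $d$, all the coordinates above lie in the image of $R$. Thus the fibre is closed in $\Spec R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
There are three cases; the first one proves (a). In each we find $X$ and $x\in X^G(k)$ such that $F$ is not algebraic. Note that an algebraic $F$ would be locally of finite type.

\emph{Case 1: $\chr k=p>0$ and $M$ is not weakly Kempf.} Since $\mt^T=0$, the space $H^1(G,\mt)$ is the space of cocycles vanishing on $T$. It is nonzero by Lemma~\ref{lem:nonvanishing}, and it is positively graded by the right degree. The map $\ell\mapsto\ell^p$ on it is injective and multiplies degrees by $p$. So a nonzero homogeneous class $\ell$ is not of the form $\ell_1^p-\ell_1$. The same holds in $H^1(G,k[\Mt])$, as $k[\Mt]=k\oplus\mt$. By the Artin--Schreier sequence, $\ell$ defines a $\mathbb Z/p$-gerbe over $[\Mt/G]$ which has no section, but has one over the fixed point.

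Let $\cW$ be the Weil restriction of this gerbe to $[M/G]$. Its pullback $X$ to $M$ is the classifying stack of the constructible sheaf $\nu_*(\mathbb Z/p)$, where $\nu\colon\Mt\to M$. Indeed, the gerbe is trivial on the affine scheme $\Mt$, and $\nu_*$ is exact and commutes with base change. So $X$ is a Deligne--Mumford $G$-stack of finite presentation, \'etale over $M$. The stack $\cW$ has no section over $[M/G]$. It has a section $x$ over $[0/G]$, since sections of an \'etale gerbe lift along nilpotent thickenings.

Equivariant maps $M\to M$ are right multiplications, so $M^+=M$. The induced morphism $F\to M$ is formally \'etale. If $F$ were algebraic, its image would be open. The image contains $0$. It is stable under left multiplication by $G$, as one sees by precomposing with right translations. So it would contain $1$, and $\cW$ would have a section, a contradiction.

\emph{Case 2: $\chr k=p>0$ and there is a nonzero homomorphism $a\colon G\to\Ga$.} Choose a finite dimensional representation $W$ and $0\neq v\in(W\otimes\mm)^G$. The cocycles $g\mapsto a(g)^{p^i}v$ are linearly independent and vanish on $T$. The coboundaries vanishing on $T$ come from the finite dimensional space $(W\otimes\mm)^T$. Hence $H^1(G,W\otimes\mm)$ is infinite dimensional. It is the tangent space of $F$ at the trivial torsor, when $X$ is the classifying stack of the vector group $W$ and $x$ is trivial.

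\emph{Case 3: $\chr k=0$ and $M$ is normal but not weakly Kempf.} Let $G$ act trivially on $X=B\Gm$ and let $x$ be trivial. Then $F(R)$ consists of equivariant line bundles on $M\times\Spec R$ with an invariant trivialization along $0$. By the graded Nakayama lemma, the trivialization lifts to a generator. The action is then given by a unit of $k[G]\otimes k[M]\otimes R$ congruent to $1$ modulo $\mm$. For $R=k[[s]]$ this ring is a nonnegatively graded domain, so the unit is $1$. Thus every object of $F(k[[s]])$ is trivial.

By Lemma~\ref{lem:nonvanishing} there is a cocycle $\ell$ with nonzero class in $H^1(G,\mm)$. The cocycle $\exp(s\ell)$ defines compatible objects of the groupoids $F(k[s]/(s^n))$, and the one for $n=2$ is nontrivial. This formal object is not effective, which is impossible in an algebraic stack.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:notflat}]
We first show that the representation $\mm$ is not injective. Otherwise, over $\kbar$, a graded piece for the right degree is a nonzero finite dimensional injective representation $I$. Let $H\subset G_{\kbar}$ be a unipotent subgroup scheme with affine quotient. Then $I$ is injective over $H$ \cite[I.4.12, I.5.13]{Ja}, so it is a sum of copies of $\kbar[H]$. In characteristic zero we get a contradiction from $H=R_u(G_{\kbar})\neq1$. In characteristic $p$ the group $G_{\kbar}$ is not a torus, so it contains $\Ga$, and we take $H=\alpha_{p^r}$ with $p^r>\dim I$.

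Hence there is an exact sequence $0\to W'\to W\to W''\to0$ of finite dimensional representations on which $(-\otimes\mm)^G$ is not exact. Write the action on $W$ in block triangular form, and let $W_s$ be obtained by multiplying the off-diagonal block by $s$. This defines an action on $X=W\times\Aone$ fixing $0\times\Aone$. The fibre of $\pi_X$ over $(0,s)$ is the vector space $(W_s\otimes\mm)^G$. We have $W_s\simeq W$ for $s\neq0$ and $W_0=W'\oplus W''$. So the fibre dimension jumps at $s=0$, and $\pi_X$ is not flat.
\end{proof}

\appendix
\section{Graded algebraization}

Let $A=\bigoplus_{d\geq0}A_d$ be a finitely generated graded $k$-algebra, and let $A_+$ be its part of positive degree. Put $Z=\Spec A$ and $\cZ=[Z/\Gm]$. In this appendix the letter $T$ denotes a scheme.

\begin{theorem}\label{thm:graded}
Let $I\subset A_+$ be a graded ideal and let $\cZ_n\subset\cZ$ be defined by $I^{n+1}$. For every algebraic stack $\cW$ of finite presentation over $\cZ$, the functor $\cW(\cZ)\to\lim\cW(\cZ_n)$ is an equivalence.
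\end{theorem}

For affine stabilizers this is known, by the method of \cite{AHR,HLP}. We too will use the Tannaka duality of Hall and Rydh \cite[Theorem~1.1]{HR}: morphisms from an excellent scheme to a Noetherian stack with affine stabilizers are equivalent to right exact tensor functors between the categories of coherent sheaves.

\subsection{Completed descent}

Let $A^{(m)}$ be the $A_+$-adic completion of $A[u_1^{\pm1},\dots,u_m^{\pm1}]$. These rings are excellent \cite{KS}. Their spectra form a simplicial scheme over $\cZ$, the completed \v Cech nerve of $Z\to\cZ$. For $T\to\cZ$ put $T^{(m)}=T\times_\cZ\Spec A^{(m)}$. If $T=\Spec R$, we write $T^{(m)}=\Spec R^{(m)}$. By excellence and Popescu's theorem, the maps $R\to R^{(m)}$ and the two face maps $R^{(0)}\to R^{(1)}$ are filtered colimits of smooth maps. The map $R\to R^{(0)}$ is faithfully flat, because every point of $\cZ$ specializes into $V(A_+)$.

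A \emph{datum} over $T$ is an object $x$ over $T^{(0)}$ with an isomorphism $\phi$ between its two pullbacks to $T^{(1)}$, satisfying the cocycle condition on $T^{(2)}$. It is \emph{effective} if it comes from an object over $T$. Since $T^{(1)}$ usually differs from $T^{(0)}\times_TT^{(0)}$, this is not a descent datum in the usual sense.

\begin{proposition}\label{prop:descent}
Let $T$ be an affine scheme over $\cZ$ and let $\cW$ be an algebraic stack of finite presentation over $T$. Then $\cW(T)$ is equivalent to the groupoid of data with values in $\cW$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:graded}, assuming the proposition]
The general case follows from the case $I=A_+$, applied to $A$ and to each $A/I^{n+1}$. By the proposition and smooth descent, $\cW(\cZ)$ is the groupoid of data over $\cZ$. The functors $\cW(A^{(m)})\to\lim_n\cW(A^{(m)}/A_+^{n+1}A^{(m)})$ are fully faithful, since formal points of Noetherian algebraic spaces algebraize uniquely \cite[Corollary~1.5]{HR}. So the functor in the theorem is fully faithful, and an object lies in its image once its pullback to the schemes $\Spec A/A_+^{n+1}$ comes from $\cW(A^{(0)})$.

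By full faithfulness we may work \'etale locally on $\Spec A_0$. We may then assume that the point over $A_0$ lifts to a smooth affine atlas of $\cW\times_\cZ Z$. The lift extends to all $A/A_+^{n+1}$, and hence to $A^{(0)}$.
\end{proof}

The proof of the proposition needs two lemmas.

\begin{lemma}\label{lem:linear}
Let $T=\Spec R$ be an affine scheme over $\cZ$.
\begin{enumerate}
\item For every $R$-module $J$, the complex $J\otimes_RR^{(\bullet)}$ is a resolution of $J$. The tensor category of $R$-modules is equivalent to that of data of modules.
\item Data of affine schemes are effective. An open subset of $T^{(0)}$ whose two preimages in $T^{(1)}$ agree comes from $T$.
\item Proposition~\ref{prop:descent} holds if $\cW$ has quasi-finite diagonal. For every $\cW$, the functor in it is fully faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
As $T\to\cZ$ is affine, it is enough to prove (1) over $\cZ$, that is, for graded $A$-modules $N$. If $N$ is finitely generated, then $N\otimes_AA^{(\bullet)}$ is the product of the Hochschild complexes of the $\Gm$-modules $N_d$, so it resolves $N_0$. The same follows for all $N$ by passing to colimits. Presentations by sums of shifts of $A$ now give full faithfulness.

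Let $N$ be an $A^{(0)}$-module with a datum, written as a coaction $\rho\colon N\to N\otimes_{A^{(0)}}A^{(1)}$. For $n\in N$, let $n_i$ be the coefficient of $u^i$ in $\rho(n)$. Comparing coefficients in the cocycle condition gives $\rho(n_i)=n_i\otimes u^i$. Choose a finitely generated $N''\subset N$ with $\rho(n)\in N''\otimes A^{(1)}$, and let $N'\subset N''$ be generated by the $n_i$. The module $(N''/N')\otimes A^{(1)}$ is the completion of $(N''/N')[u^{\pm1}]$, so its elements are determined by their coefficients. Hence $\rho(n)\in N'\otimes A^{(1)}$, and setting $u=1$ gives $n\in N'$. Thus $N$ is a quotient of the datum attached to a sum of shifts of $A$. The kernel is again a datum, as the face maps are flat. So $N$ is the cokernel of a map of effective data, and is effective.

The first claim of (2) follows from (1). For the second, apply the first to the reduced complement, whose pullbacks along the face maps are reduced.

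For (3), a limit argument lets us assume that $T$ is of finite type over $k$. Then $T$ and all $T^{(m)}$ are excellent, and the first claim follows from (1) and Tannaka duality. Applying it to the spaces $\Isom$ gives the second.
\end{proof}

\begin{lemma}\label{lem:abelian}
Let $K$ be an algebraically closed field with a morphism $\Spec K\to\cZ\setminus V(A_+)$, and let $B$ be an abelian variety over $K$. Then every cocycle $c\in B(K^{(1)})$ is the coboundary of an element of $B(K^{(0)})$.
\end{lemma}

\begin{proof}
Adjoining roots of homogeneous generators gives a finite graded extension $A\subset A'$ generated in degree one over $A_0$. Our point lifts along $\Proj A'\to\cZ\setminus V(A_+)$. The lift, $B$ and $c$ are defined over the function field of an integral scheme $S$ proper over $\Proj A'$. By Gabber's lemma \cite{De}, after replacing $S$ by a normal alteration, $B$ extends to a semi-abelian scheme $\cB$ over $S$.

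The morphism $S\to\cZ$ corresponds to a line bundle $E\to S$ with a proper equivariant morphism $E\to Z$, under which the preimage of $V(A_+)$ is supported on the zero section. Let $E_n$ be the $n$-th infinitesimal neighbourhood of the zero section. The scheme $E^{(m)}=E\times_Z\Spec A^{(m)}$ is proper over $A^{(m)}$, and its completion is the union of the $E_n\times\Gm^m$. It is also affine and regular over $E$. By Popescu's theorem we may therefore apply to it extension theorems for morphisms from smooth $S$-schemes.

The cocycle $c$ is defined on the generic fibre of $E^{(1)}\to S$, away from the zero section. By Weil's extension theorem \cite[4.4/1]{BLR} it extends to the whole generic fibre. On the zero section it becomes a homomorphism $\Gm\to B$, so it vanishes there. Let $s\in S$ have codimension one. Over $\OO_{S,s}$, the cocycle extends to a morphism to the N\'eron model of $B$, whose identity component is $\cB$ \cite[7.4/3]{BLR}. Thus, over the generic point and over every such $\OO_{S,s}$, the cocycle maps $E_n\times\Gm$ to the $n$-th infinitesimal neighbourhood of the unit of $\cB$. Both schemes are spectra of locally free $\OO_S$-algebras, and $S$ is normal. So we obtain compatible cocycles $c_n\in\cB(E_n\times\Gm)$ over all of $S$, with $c_0=0$.

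Over an affine open subset of $S$, the map $\cB(E_n\times\Gm^\bullet)\to\cB(E_{n-1}\times\Gm^\bullet)$ is surjective. Its kernel is the Hochschild complex of a $\Gm$-module of nonzero weight, which is acyclic. By induction, $c_n$ is the coboundary of a unique $b_n\in\cB(E_n)$ vanishing on $E_0$. By uniqueness, the $b_n$ glue over $S$ and are compatible. Grothendieck's existence theorem \cite[5.4.1]{EGA} algebraizes them to $b\in\cB(E^{(0)})$. The scheme $E^{(1)}$ is normal. It is connected, since each of its components meets $S\times\Gm$ by properness. The coboundary of $b$ agrees with $c$ to infinite order along the zero section of the generic fibre, so the two are equal.
\end{proof}

\subsection{Effectivity}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Fix a datum $\xi=(x,\phi)$. By Lemma~\ref{lem:linear}(3) it remains to show that $\xi$ is effective, and effectivity is fppf local. If $\xi$ is effective over a filtered colimit of rings, then it is effective over one of them. We treat increasingly general $T$.

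\emph{Step 1: fields.} Let $T=\Spec K$. We may assume that $K$ is algebraically closed. If $T$ maps to $V(A_+)$, then $T^{(\bullet)}$ is the \v Cech nerve of $\mathbb G_{m,K}\to T$ and there is nothing to prove. Assume that it does not.

Replace $\cW$ by the smallest closed substack through which $x$ factors. It is reduced, so it has a nonempty open substack which is a gerbe over an affine scheme \cite[Tag~06RC]{St}. By Lemma~\ref{lem:linear}(2), $x$ factors through this open substack, and then through its fibre over a $K$-point. Thus we may assume that $\cW=BH$ for an algebraic group $H$, and that $\xi$ is an $H$-torsor $P$ with a datum.

By Lemma~\ref{lem:linear}(2), the finite scheme $P/H^\circ$ descends to $K$, where it has a point. So we may assume that $H$ is connected. Chevalley's theorem, applied to the quotient of $H$ by a Frobenius kernel if necessary, gives an affine normal subgroup $N$ such that $B=H/N$ is an abelian variety. The $B$-torsor $P/N$ comes from a smooth affine $K$-scheme. On such a scheme $B$-torsors have finite order, since by Weil's extension theorem their classes inject into the Galois cohomology of the generic points. After replacing $N$ by the preimage of a suitable $B[n]$, we may assume that $P/N$ is trivial. By Lemma~\ref{lem:abelian} it has a section compatible with the datum. So $\xi$ is induced from a datum of an $N$-torsor, which is effective by Lemma~\ref{lem:linear}(2).

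\emph{Step 2: valuation rings.} Let $T=\Spec V$, where $V$ is a valuation ring with residue field $\kappa$ and fraction field $K$. We show that $\xi$ becomes effective over a valuation ring $V'$ dominating $V$.

For a local ring $R$ over $\cZ$ we have $R^{(0)}=R[t^{\pm1}]\otimes_AA^{(0)}$. This is the union of the products $\prod_dN_d$ over the finitely generated graded $A$-submodules $N\subset R[t^{\pm1}]$. Hence $R^{(0)}\subset R((t))$, and the coefficients of any element generate a finitely generated ideal. Similarly $R^{(1)}$ maps to $R[u^{\pm1}]((t))$, and the face maps send $f(t)$ to $f(t)$ and $f(ut)$.

In particular $\mm_VV^{(0)}$ is prime. Let $V'$ be the localization of $V^{(0)}$ at it. If the coefficients of $0\ne f\in V^{(0)}$ generate the ideal $(a)$, then $f$ vanishes in $(V/a)^{(0)}$. So $f=af'$, where $f'$ is a unit of $V'$. Thus $V'$ is a valuation ring with the same value group as $V$. Repeating the construction for $V'$ gives a valuation ring $V''$, a localization of $V'^{(0)}=V'\otimes_VV^{(0)}$. It is also the localization of $V^{(0)}\otimes_VV^{(0)}$ at the prime generated by $\mm_V$. The map
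\[
\kappa^{(0)}\otimes_\kappa\kappa^{(0)}\to\kappa[u^{\pm1}]((t)),\qquad f\otimes g\mapsto f(t)g(ut),
\]
is injective, as one sees on coefficients. Let $O$ be the localization of $V^{(1)}$ at the kernel of its map to $\kappa[u^{\pm1}]((t))$. We get a local map $V''\to O$. It is faithfully flat, because $O$ is torsion-free over $V$ and $V''$ has the same value group as $V$.

Let $y\in\cW(V')$ be the restriction of $x$. On $T'=\Spec V'^{(0)}$ consider $I=\Isom(y,x)$, with the datum induced by $\phi$. Step 1 gives $y_K\in\cW(K)$ and an isomorphism of data $\alpha\colon y_K\to x$ over $K^{(0)}$. Then $\psi=p_2^*\alpha\circ(p_1^*\alpha)^{-1}$ is a section of $I$ over $T'_K$ compatible with the datum. Its pullback to $O\otimes_VK$ is $\phi$, so it extends over $O$.

Let $\Gamma\subset\Aut(y)$ be the schematic closure of the unit of the generic fibre. It is a flat subgroup of finite type over $V'$, hence of finite presentation \cite[I.3.4.7]{RG}. It is quasi-finite, being flat with trivial generic fibre. Since $\Gamma$ is closed, the algebraic space $I/\Gamma$ is separated over $T'$. Let $\Omega\subset T'$ be the largest open subset over which the image of $\psi$ extends to a section of $I/\Gamma$. A point lies in $\Omega$ exactly when the schematic closure of this image maps isomorphically to $T'$ over the local ring of the point. That condition can be tested after a faithfully flat local extension. So the two preimages of $\Omega$ under the face maps agree, and $\Omega$ contains the closed point of $\Spec V''$. By Lemma~\ref{lem:linear}(2), $\Omega=T'$.

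The resulting section of $I/\Gamma$ is compatible with the datum, by separatedness. Its preimage in $I$ is a $\Gamma$-torsor with a datum, which induces $\xi$ over $V'$. It is effective by Lemma~\ref{lem:linear}(3) applied to $B\Gamma$.

\emph{Step 3: nilpotents.} Let $J\subset R$ be a square-zero ideal, and suppose that $\xi$ descends over $R/J$ to $y$. By Subsection~\ref{ssec:stabilization}, the extensions of $y$ to $R$ are the null-homotopies of a map $y^*L_{\cW/T}\to J[1]$. The extensions to $R^{(m)}$ are the null-homotopies of its composite with $J[1]\to J\otimes_RR^{(m)}[1]$. By Lemma~\ref{lem:linear}(1), $J$ is the homotopy limit of $J\otimes_RR^{(\bullet)}$. Hence every datum of extensions comes from $R$, and $\xi$ is effective.

\emph{Step 4: proper coverings.} Let $T$ be of finite type over $k$. Let $f\colon T'\to T$ be proper and surjective, and assume that $\OO(T)$ is the equalizer of $\OO(T')\rightrightarrows\OO(T'\times_TT')$. We show that $\xi$ is effective if it is effective over $T'$.

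First, sections of an algebraic space $I$ of finite presentation over $T$ descend along $f$. If two sections agree on $T'$, then their equalizer is a proper monomorphism through which $f$ factors, so it is all of $T$. Given a section over $T'$ whose two pullbacks agree, pull back an affine \'etale cover $U\to I$ along it. The result descends to an \'etale cover $U_T\to T$, since \'etale sheaves descend along proper surjections \cite[VIII.9.4]{SGA4}. The map to the affine scheme $U$ descends to $U_T$ by the assumption on functions. By uniqueness, $U_T\to I$ descends to $T$.

The assumptions on $f$ are stable under flat base change. By a limit argument, the same descent holds over $T^{(1)}$ and over the fibre powers of $T^{(0)}$ over $T$. Choose $y'\in\cW(T')$ and an isomorphism of data $\alpha\colon y'\to x$. The isomorphism $p_2^*\alpha\circ(p_1^*\alpha)^{-1}$ on $T'\times_TT^{(0)}\times_TT^{(0)}$ does not depend on these choices, by full faithfulness. So it descends to a cocycle $\theta\colon p_1^*x\to p_2^*x$ on $T^{(0)}\times_TT^{(0)}$, which pulls back to $\phi$. The pair $(x,\theta)$ spreads out to an ordinary descent datum for a smooth cover of $T$. Hence $\xi$ is effective.

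\emph{Step 5: the general case.} By a limit argument we may assume that $T=\Spec R$ is of finite type over $k$, and we use induction on $\dim T$. By Step 3 we may assume that $T$ is reduced. Step 4 applies to the disjoint union of the normalization and the conductor subscheme of $T$. So we may assume that $T$ is normal and integral.

Let $V\supset R$ be a valuation ring of the function field. By Step 2, $\xi$ is effective over a finitely generated $R$-subalgebra $R'\subset V'$. By flattening \cite[I.5.2.2]{RG}, the strict transform of $\Spec R'$ is flat over some blow-up of $T$. Its image is an open neighbourhood of the centre of $V$ over which $\xi$ is effective. The Riemann--Zariski space of $T$ is quasi-compact, so finitely many such neighbourhoods contain the centres of all $V$. Hence $\xi$ is effective over a blow-up $f\colon T'\to T$ dominating the corresponding ones. As $T$ is normal, $f_*\OO_{T'}=\OO_T$, and Step 4 finishes the proof.
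\end{proof}

\end{document}
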